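\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

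\title[Cayley-Bacharach for almost all subsets]{A Cayley-Bacharach theorem for almost all subsets of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, once a vanishing proportion of subsets is excluded, the number of points required in the Cayley-Bacharach theorem in $\PP^n$ drops asymptotically to the value given by a dimension count, which is optimal. This holds in any characteristic and for every reduced complete intersection, if $n$ is bounded or if the degrees are not dominated by a few large ones. For arbitrary degrees the statement is false, and we prove it up to a vanishing fraction of the points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic. The nine points in which two plane cubics meet transversely impose eight conditions on cubics, and a cubic through any eight of them contains the last one. In this first Cayley-Bacharach theorem, then, the number of points one has to check equals the number of conditions. The purpose of this article is to show that the same is asymptotically true in $\PP^n$, for almost every choice of the points to be checked.

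Throughout, $\Gamma\subseteq\PP^n$ is a reduced complete intersection of degrees $2\leq d_1\leq\cdots\leq d_n$. We set $N=|\Gamma|=d_1\cdots d_n$ and $\sigma=\sum_{i=1}^n(d_i-1)$, and we write $h$ for the Hilbert function of $\Gamma$. Given $0\leq D<\sigma$, one asks how many points of $\Gamma$ force a hypersurface of degree $D$ to contain $\Gamma$. Write $D=\sum_{i<a}(d_i-1)+e$ with $0\leq e<d_a-1$. Eisenbud, Green and Harris \cite[Conjecture CB12]{EGH} predicted that
\begin{equation}\label{CB12}
N-(d_a-e)d_{a+1}\cdots d_n+1
\end{equation}
points always suffice, and grids show that this number cannot be lowered. Geramita and Kreuzer \cite{GK} proved the prediction in $\PP^3$. Caviglia and De Stefani \cite{CDS} obtained an explicit, larger number $\delta(\mathbf d;D)$ that works for every $n$; for quadrics it is $2^n-\lfloor (3(n-D)^2+1)/4\rfloor$. In characteristic zero, the value \eqref{CB12} follows from the proof of the Eisenbud-Green-Harris conjecture in a recent preprint of OpenAI \cite{OAI}.

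These numbers are usually very close to $N$, whereas the dimension count only says that at least $h(D)$ points are needed. Any theorem that goes below \eqref{CB12} must allow exceptional subsets. Our main result says that the exceptions remain rare almost all the way down to $h(D)$, however special $\Gamma$ is. To state it, set
\[
E=\min\{D,\sigma-1-D\},\qquad \mu=h(E)=\min\{h(D),N-h(D)\}.
\]

\begin{theoremx}[Cayley-Bacharach for almost all subsets]\label{THMA}
For every $0<\eps<1$ there is a constant $C$, depending only on $\eps$, with the following property. If $\mu\geq C$ and
\[
h(D)+\eps\mu\leq m\leq N,
\]
then each of the following holds for a proportion at least $1-\eps$ of the subsets $Z\subseteq\Gamma$ with $m$ points.
\begin{enumerate}
\item All but at most $\eps(N-m)$ points of $\Gamma$ lie on every hypersurface of degree $D$ containing $Z$.
\item Every hypersurface of degree $D$ containing $Z$ contains $\Gamma$, provided that
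\begin{equation}\label{balanced}
d_1^2+\cdots+d_n^2\geq \eps\, n^{2/3}d_n^2,
\end{equation}
or that $E\leq n/4$, or that $E\geq n^3$.
\end{enumerate}
\end{theoremx}

Condition \eqref{balanced} always holds for equal degrees. For small $\eps$ it also holds for all degrees in a fixed $\PP^n$, and for all $n$ if $d_n/d_1$ is bounded. Part (2) is false if no condition is imposed (see Example \ref{counterexample}). The number of points is optimal up to the term $\eps\mu$, which is small compared with both $h(D)$ and $N-h(D)$. For instance, for $n$ quadrics and $D=\lfloor n/3\rfloor$, the theorem of \cite{CDS} asks for $2^n-O(n^2)$ points and \eqref{CB12} asks for $2^n-2^{n-D}+1$. By Theorem \ref{THMA}, almost any $\lfloor 2^{0.92n}\rfloor$ points suffice when $n$ is large.

One ingredient is an explicit bound for the number of exceptional subsets, with no hypothesis on the degrees.

\begin{theoremx}[see Theorem \ref{count}]\label{THMB}
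Let $L\geq0$ and $h(D+L)\leq m<N$. The proportion of subsets of $m$ points of $\Gamma$ that lie on a hypersurface of degree $D$ not containing $\Gamma$ is at most
\[
\mu\left(\frac{h(D+L)}{m}\cdot\frac{N-m}{N-h(D+L)}\right)^{L+1}.
\]
\end{theoremx}

To give an example, take $n=4$ and $d_1=\cdots=d_4=D=1000$. Then \eqref{CB12} is more than $99.9\%$ of $N$. Theorem \ref{THMB} with $L=100$ shows that $10\%$ of the points suffice, except for a proportion of the subsets smaller than $10^{-11}$.

The closest earlier results come from coding theory. For $\Gamma=\{0,1\}^n$ in characteristic two, Theorem \ref{THMA} says that Reed-Muller codes achieve capacity on the erasure channel. This was proved by Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKM} when $h(D)/N$ stays away from $0$ and $1$, by means of the doubly transitive symmetry group. Ranges in which $E/n$ is small were settled in \cite{ASW,SS,BHSS}. For the cube, estimates finer than ours are available in certain ranges \cite{Luh,Scaling}. An arbitrary complete intersection has neither symmetries nor a product structure, and we work instead with inequalities on the Hilbert functions of its subsets. These are proved in Section \ref{SecHF}, without using the Eisenbud-Green-Harris conjecture. In Section \ref{SecRandom} we give two arguments for random subsets, one for when $h$ grows slowly near $D$ and one for when $h(D)/N$ is very small. In Section \ref{SecCB} we show that together they cover all cases.

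\section{Hilbert functions of subsets of a complete intersection}\label{SecHF}

In this section we collect the algebraic facts that we need. We first fix some notation. For $T\subseteq\Gamma$ we write $h_T$ for the Hilbert function of $T$, which is zero in negative degrees. We choose coordinates $x_0,\ldots,x_n$ such that $x_0$ vanishes at no point of $\Gamma$, and we view forms as functions on $\Gamma$ by setting $x_0=1$. The support $\supp(G)$ of a form $G$ is the set of points of $\Gamma$ where it does not vanish. The Artinian reduction $B_T$ of the coordinate ring of $T$ modulo $x_0$ is a quotient of $\overline S=\kk[x_1,\ldots,x_n]$. Its ideal contains a regular sequence $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n$, and $\dim_\kk(B_T)_t=h_T(t)-h_T(t-1)$.

We call $T$ \emph{$t$-independent} if $h_T(t)=|T|$. Every set of at most $t+1$ points is $t$-independent. The \emph{closure} $\cl_t(T)$ is the set of points of $\Gamma$ at which all forms of degree $t$ vanishing on $T$ vanish. Equivalently, $z\in\cl_t(T)$ if evaluation at $z$, in degree $t$, is a linear combination of the evaluations at points of $T$. Thus $T$ and $\cl_t(T)$ impose the same number of conditions in degree $t$.

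By linkage (see \cite{DGO} or \cite[Theorem CB7]{EGH}) we have
\begin{equation}\label{duality}
h(t)-h_T(t)=|\Gamma\sm T|-h_{\Gamma\sm T}(\sigma-1-t).
\end{equation}
In particular $h(t)+h(\sigma-1-t)=N$. Moreover, $\cl_t(T)=\Gamma$ if and only if $\Gamma\sm T$ is $(\sigma-1-t)$-independent.

The number $h(t)$ counts the integer vectors $\alpha$ with $0\leq\alpha_i<d_i$ and $\sum_i\alpha_i\leq t$. Hence $h(t)\leq(t+1)^n$ for $t \geq 0$. Also, $h$ is log-concave, being a convolution of indicator functions of intervals. For $t\geq1$ we have
\begin{equation}\label{ratios}
\frac{n-t+1}{t}\leq\frac{h(t)}{h(t-1)}\leq\frac{n+t}{t},\qquad\text{and so}\qquad\binom nt\leq h(t)\leq\binom{n+t}{t}.
\end{equation}
For the lower bound, count the ways of changing a zero coordinate to $1$. For the upper bound, add a coordinate $\alpha_0$ making the sum exactly $t$, and count the pairs $(\alpha,i)$ with weight $\alpha_i$ by lowering the $i$-th coordinate.

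The next lemma says that no subset of $\Gamma$ imposes less than its share of conditions. For grids, its second assertion is the inequality of Nie and Wang \cite{NW}. The matrices in the proof go back to Backelin and Herzog \cite{BH}, and the passage from commuting roots of the equations to monomial ideals is an elementary form of an idea in \cite{OAI}.

\begin{lemma}\label{LYM}
For every $T\subseteq\Gamma$, the ratio $h_T(t)/h(t)$ is non-increasing for $t\geq0$. In particular, $h_T(t)/h(t)\geq|T|/N$.
\end{lemma}
\begin{proof}
For every form $f\in\overline S$ of degree $d$ there is a square matrix $\Theta$ of linear forms with $\Theta^d=fI$. Indeed, if $f$ is a product of linear forms, place the factors in the non-zero positions of a cyclic permutation matrix of size $d$. Suppose next that $\Theta$ and $\Theta'$ work for $f$ and $f'$. Let $\zeta\in\kk$ be a root of the cyclotomic polynomial $\Phi_d$, let $U=\operatorname{diag}(1,\zeta,\ldots,\zeta^{d-1})$, and let $V$ be the cyclic permutation matrix with $UV=\zeta VU$. Since $\Phi_d(q)$ divides the Gaussian coefficients $\binom dj_q$ for $0<j<d$, the $q$-binomial theorem shows that $U\otimes\Theta\otimes I+V\otimes I\otimes\Theta'$ works for $f+f'$.

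Letting such matrices act on different tensor factors, we get commuting matrices $\Theta_1,\ldots,\Theta_n$ of linear forms, of some size $r$, with $\Theta_i^{d_i}=f_iI$. They make $F=\overline S^{\,r}$ a graded module over $\kk[u]=\kk[u_1,\ldots,u_n]$, with $u_i$ acting as $\Theta_i$. The sequence $u_1^{d_1},\ldots,u_n^{d_n}$ is regular on $F$, with quotient of finite length. Therefore $F$ is finitely generated and free over $\kk[u]$. By its Hilbert series, it has a basis of $r$ elements of degree zero.

Write $B_T=\overline S/J$. Then $JF$ is a $\kk[u]$-submodule containing every $u_i^{d_i}F$. Passing to an initial submodule, we see that the Hilbert function of $B_T$ is the average of the Hilbert functions of $r$ monomial quotients of $\kk[u]/(u_1^{d_1},\ldots,u_n^{d_n})$. A product of chains has the normalized matching property \cite{Harper,HK}. This means that, for any down-set, the proportion of the elements of rank $t$ that it contains is non-increasing in $t$. Hence $\dim_\kk(B_T)_t/\dim_\kk(B_\Gamma)_t$ is non-increasing for $0\leq t\leq\sigma$. The ratio of the partial sums, $h_T(t)/h(t)$, is then non-increasing as well, and it equals $|T|/N$ for $t\geq\sigma$.
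\end{proof}

\begin{corollary}\label{cor}
Let $T\subseteq\Gamma$.
\begin{enumerate}
\item The forms of degree $t$ supported in $T$ span a space of functions of dimension at most $h(t)|T|/N$.
\item If $h_T(a)\leq\binom{v+a}{a}$ for integers $v\geq0$ and $a\geq1$, then $|T|/N\leq\binom{v+t}{t}/h(t)$ for all $t\geq a$.
\end{enumerate}
\end{corollary}
\begin{proof}
The dimension in (1) is $h(t)-h_{\Gamma\sm T}(t)$. In (2), Macaulay's theorem \cite[Theorem 4.2.10]{BrH} gives $h_T(t)\leq\binom{v+t}{t}$. In both cases we conclude by Lemma \ref{LYM}.
\end{proof}

We also need to know that small subsets are independent in low degree. The use of commuting operators below is familiar from the theory of flat extensions \cite{CF}.

\begin{lemma}\label{girth}
Let $t\geq d_n$ and $k\geq1$. Every set $T\subseteq\Gamma$ of at most $\binom{t+k}{k}$ points is $(2^kt-1)$-independent.
\end{lemma}
\begin{proof}
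We first claim the following. If $B=\overline S/J$ is graded with $f_1,\ldots,f_n\in J$, and $B_j=\ell B_{j-1}$ for a linear form $\ell$ and some $j\geq d_n$, then $B_{2j}=0$.

If not, we may replace $B$ by a graded Gorenstein quotient of socle degree $2j$. The maps $\ell\colon B_{j-1}\to B_j$ and $\ell\colon B_j\to B_{j+1}$ are surjective and dual to each other, hence bijective. The operators $X_i=\ell^{-1}x_i$ on $B_{j-1}$ commute, because $\ell^2X_iX_{i'}=x_ix_{i'}$. Choose a non-zero functional $\psi$ on $B_{j-1}$ and scalars $a_i$ with $\psi X_i=a_i\psi$ for all $i$. Then $\psi\ell^{-1}$ lifts to a non-zero functional on $\overline S_j$ which kills both $J_j$ and $\mathfrak p_j$, where $\mathfrak p=(x_1-a_1\ell,\ldots,x_n-a_n\ell)$. It follows that $\mathfrak p$ is the ideal of a point of $\PP^{n-1}$ and that $J_j\subseteq\mathfrak p_j$. But $J_j$ has no base points, since $j\geq d_n$. This proves the claim.

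Now $\dim_\kk(B_T)_t<\binom{t+k}{k}$. By the theorem of Eakin and Sathaye \cite{ES}, or by $k$ applications of Green's restriction theorem \cite[Theorem 4.2.12]{BrH}, this inequality implies that $B_T/(\ell_1,\ldots,\ell_k)$ vanishes in degree $t$ for general linear forms $\ell_i$. Applying the claim $k$ times gives $(B_T)_{2^kt}=0$, which is the assertion.
\end{proof}

The last lemma of the section is numerical. It says that a given rate of growth of $h$ persists for a long time.

\begin{lemma}\label{persist}
There are absolute constants $c_0>0$ and $C_0\geq1$ with the following property. Let $0<\beta\leq1$, and assume that $W=\sum_{i=1}^n\min\{1,\beta d_i\}^2\geq C_0$. If an integer $t_0$ satisfies $h(t_0)\geq e^\beta h(t_0-1)$, then $h(t)\geq e^{\beta/2}h(t-1)$ for all $t\leq t_0+c_0W/\beta$.
\end{lemma}
\begin{proof}
For $\beta/2\leq\gamma\leq\beta$, let $\xi_\gamma$ be a random variable taking the value $t$ with probability proportional to $h(t)e^{-\gamma t}$. It is a sum of $n+1$ independent geometric variables of ratio $e^{-\gamma}$, one unrestricted and the others conditioned to be less than $d_1,\ldots,d_n$. Up to absolute constant factors, their variances are $\beta^{-2}$ and $\min\{\beta^{-1},d_i\}^2$, respectively. Thus $\Var\xi_\gamma$ has order $W/\beta^2$. Since $\frac{d}{d\gamma}\EE\xi_\gamma=-\Var\xi_\gamma$, we get $\EE\xi_{\beta/2}-\EE\xi_\beta\geq cW/\beta$ for an absolute $c>0$.

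The law of $\xi_\gamma$ is log-concave, hence unimodal. Let $s$ be its standard deviation. By Chebyshev's inequality, some integer within $2s$ of the mean has probability at least $3/(16s+4)$, and so do all integers between it and a mode. Hence every mode is within $O(s+1)=O(\sqrt W/\beta)$ of the mean. By hypothesis, $\xi_\beta$ has a mode which is at least $t_0$. If $C_0$ is large, $\xi_{\beta/2}$ then has a mode which is at least $t_0+cW/(2\beta)$, and $h(t)e^{-\beta t/2}$ is non-decreasing up to that mode.
\end{proof}

\section{Closures of random subsets}\label{SecRandom}

We begin with the proof of Theorem \ref{THMB}, which is the case $\Delta=L+1$ of the next result. Comparing nearby degrees is also central to the work of Reeves and Pfister on Reed-Muller codes \cite{RP}.

\begin{theorem}\label{count}
Assume that every set of at most $\Delta$ points of $\Gamma$ is $L$-independent. Let $h'=h(D+L)\leq m<N$, and set $\theta=\frac{h'(N-m)}{m(N-h')}$. For a uniformly random subset $Z\subseteq\Gamma$ of $m$ points,
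\[
\EE\,|\Gamma\sm\cl_D(Z)|\leq(N-m)\theta^\Delta\qquad\text{and}\qquad\Pr[\cl_D(Z)\neq\Gamma]\leq\mu\,\theta^\Delta.
\]
\end{theorem}
\begin{proof}
Let $T_j=T_j(Z)$ be the union of the supports of the forms $G$ of degree $D$ with $|\supp(G)\cap Z|\leq j$. Thus $T_0=\Gamma\sm\cl_D(Z)$.

Let $1\leq j\leq\Delta$. For $y\in T_j\cap Z$, choose such a form $G$ with $G(y)\neq0$. Multiply it by a form of degree $L$ which is non-zero at $y$ and vanishes at the other points of $\supp(G)\cap Z$. The product is supported in $T_j$, and its support meets $Z$ exactly in $y$. As $y$ varies these products are linearly independent, so Corollary \ref{cor}(1) gives $|T_j\cap Z|\leq h'|T_j|/N$. In other words,
\[
(N-h')\,|T_j\cap Z|\leq h'\,|T_j\sm Z|.
\]

Choose $z\in\Gamma\sm Z$ and $y\in Z$ uniformly at random, and let $Z'=(Z\sm\{y\})\cup\{z\}$. Then $Z'$ is a uniform subset of $m$ points, and $z$ is a uniform element of it. If $z\in T_{j-1}(Z)$, then $z\in T_j(Z')$. Setting $b_j=\EE|T_j\sm Z|/(N-m)$, we obtain
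\[
b_{j-1}\leq\frac{\EE|T_j\cap Z|}{m}\leq\theta\, b_j.
\]
As $b_\Delta\leq1$, we get $b_0\leq\theta^\Delta$, which is the first inequality. If $T_0\neq\emptyset$, then $|T_0|\geq N/h(D)$ by Corollary \ref{cor}(1). The second inequality follows from Markov's inequality, since $h(D)(N-m)/N\leq\mu$.
\end{proof}

Theorem \ref{count} loses too much when $h(D+L)$ is not close to $h(D)$. In the rest of the section we develop a substitute, using pivotal points and sprinkling, two standard tools from percolation theory.

\begin{notation}\label{asymptotic}
We consider a sequence of pairs $(\Gamma,D)$ with $D\leq(\sigma-1)/2$ and $\mu=h(D)\to\infty$. All limits are taken along this sequence. We set $R=\mu/N\leq1/2$ and $\cl=\cl_D$. Give the points of $\Gamma$ independent uniform labels in $[0,1]$, and let $Z_p$ be the set of points with label at most $p$. We are interested in the following two properties.
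\begin{itemize}
\item[(S)] For every fixed $0<\eps<1$, we have $\Pr[\cl(Z_{(1+\eps)R})=\Gamma]\to1$.
\item[(I)] For every fixed $0<\eps<1$, we have $\Pr[Z_{(1-\eps)R}\text{ is $D$-independent}]\to1$.
\end{itemize}
\end{notation}

\begin{definition}
Let $M>0$ and $Q>1$. We say that $(\Gamma,D)$ is \emph{$(M,Q)$-expanding} if there is an integer $a\geq0$ such that
\[
h_P(a)\geq Q\,h(D+a)\,\frac{|P|}{N}\qquad\text{for all }P\subseteq\Gamma\text{ with }|P|\leq M/R.
\]
\end{definition}

We call a point $y$ of a set $Z\subseteq\Gamma$ \emph{free} if $y\notin\cl(Z\sm\{y\})$. In this case there is a form $G_y$ of degree $D$ with $\supp(G_y)\cap Z=\{y\}$, and we put
\[
P_y(Z)=\cl(Z)\sm\cl(Z\sm\{y\})=\cl(Z)\cap\supp(G_y).
\]
To see the second equality, write the evaluation at $z\in\cl(Z)$ as a combination of evaluations at points of $Z$. The coefficient of $y$ is then $G_y(z)/G_y(y)$. We call a free point $y$ \emph{light} if $|P_y(Z)|\leq M/R$, and we let $Y(Z)$ be the set of light points of $Z$.

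\begin{lemma}\label{light}
Assume that $(\Gamma,D)$ is $(M,Q)$-expanding. Let $Z\subseteq\Gamma$ and $V=\bigcup_{y\in Y(Z)}P_y(Z)$.
\begin{enumerate}
\item We have $|Y(Z)|\leq\frac{Q}{Q-1}\,R\,|\Gamma\sm\cl(Z)|$.
\item For $T\subseteq V$ and $0\leq t\leq D$ we have $Q|T|/N\leq h_T(t)/h(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\subseteq V$ and $Y(Z)=\{y_1,y_2,\ldots\}$. Let $T_i$ be the set of points of $T$ which lie in $P_{y_i}(Z)$ but in no $P_{y_j}(Z)$ with $j<i$. The form $G_{y_i}$ vanishes nowhere on $T_i$, and it vanishes on $T_j$ for $j>i$. Hence the products of the $G_{y_i}$ with forms of degree $a$ span, on $T$, a space of dimension at least
\[
\sum_ih_{T_i}(a)\geq Q\,h(D+a)|T|/N.
\]
This gives $Q|T|/N\leq h_T(D+a)/h(D+a)$, and (2) follows from Lemma \ref{LYM}.

Now take $T=V$ and let $U=\Gamma\sm\cl(Z)$. The products above are supported in $U\cup V$, so $Q|V|\leq|U|+|V|$ by Corollary \ref{cor}(1). The forms $G_{y_i}$ are themselves independent and supported in $U\cup V$. Thus $|Y(Z)|\leq R(|U|+|V|)\leq\frac{Q}{Q-1}R|U|$.
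\end{proof}

\begin{proposition}\label{span}
If $(\Gamma,D)$ is $(M,Q)$-expanding with $M/\log\mu\to\infty$ and $Q\to\infty$, then (S) holds.
\end{proposition}
\begin{proof}
Let $k=\lceil\sqrt{M\log\mu}\,\rceil$, $q=\eps R/(2k)$ and $g(p)=\EE|\Gamma\sm\cl(Z_p)|$. Let $(1+\eps/2)R\leq p\leq(1+\eps)R-q$, and set $Z=Z_p$.

Whether a point $z$ is light in $Z\cup\{z\}$ depends only on $Z\sm\{z\}$. The expected number of such points outside $Z$ is therefore $\frac{1-p}{p}\,\EE|Y(Z)|$. For any other $z\notin\cl(Z)$, the set $\cl(Z\cup\{z\})\sm\cl(Z)$ has more than $M/R$ points, and adding any one of them to $Z$ puts $z$ in the closure. Given $Z$, such a point stays outside $\cl(Z_{p+q})$ with probability at most $e^{-qM/R}=e^{-\eps M/(2k)}$, which tends to $0$. By Lemma \ref{light}(1), eventually
\[
g(p+q)\leq\left(\frac{Q}{Q-1}\cdot\frac Rp+e^{-\eps M/(2k)}\right)g(p)\leq(1-\eps/4)\,g(p).
\]
After $k$ steps we get $g((1+\eps)R)\leq(1-\eps/4)^kN$. By Corollary \ref{cor}(1), a closure different from $\Gamma$ omits at least $1/R$ points. Hence the probability that $\cl(Z_{(1+\eps)R})\neq\Gamma$ is at most $(1-\eps/4)^k\mu$. This tends to $0$, because $k/\log\mu\to\infty$.
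\end{proof}

\begin{proposition}\label{indep}
Assume that $(\Gamma,D)$ is $(M,Q)$-expanding with $M/(\log\mu)^2\to\infty$. Let $0\leq L\leq D$ be such that $Q\,h(D-L)/\mu\to\infty$, and such that, with probability at least $1-\mu^{-2}$,
\begin{equation}\label{separated}
\cl_L(J)=J\qquad\text{for all }J\subseteq Z_R\text{ with }|J|\leq M.
\end{equation}
Then (I) holds.
\end{proposition}
\begin{proof}
Let $k=\lceil\sqrt M\,\rceil$, $q=\eps R/(2k)$ and $\eta=e^{-qM/R}$. Both $\eta$ and $(1-\eps/4)^k$ are eventually smaller than any fixed power of $1/\mu$. Set
\[
g(p)=\frac1N\sum_{z\in\Gamma}\Pr[z\in\cl(Z_p\sm\{z\})].
\]
Let $(1-\eps)R+q\leq p\leq(1-\eps/2)R$, $Z=Z_p$ and $Z'=Z_{p-q}$. Let $A$ be the set of points of $Z$ that are not free. By independence of the labels,
\[
\EE|A|=pNg(p)\qquad\text{and}\qquad\EE|\cl(Z')\sm Z|=(1-p)Ng(p-q).
\]

For $z\in\cl(Z)\sm Z$, let $J_z$ be the set of free points $y\in Z$ with $z\in P_y(Z)$. These are the free points that occur when evaluation at $z$ is expressed in terms of $Z$. Thus $z\in\cl(A\cup J_z)$, and $z\in\cl(Z')$ implies $J_z\subseteq Z'$. We split $\cl(Z')\sm Z$ into three parts.

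The points with $J_z=\emptyset$ lie in $\cl(A)\sm A$. By Lemma \ref{LYM}, there are at most $(1/R-1)|A|$ of them.

If $|J_z|>M$ then, given $Z$, the probability that $J_z\subseteq Z'$ is at most $(1-q/p)^M\leq\eta$. The expected number of these points is at most $\eta N$.

Let $T$ be the set of the remaining points, for which $1\leq|J_z|\leq M$. Assume that \eqref{separated} holds, and let $z\in T$. Some form $H$ of degree $L$ vanishes on $J_z$ but not at $z$. If a form $F$ of degree $D-L$ vanishes on $A$, then $FH$ vanishes on $A\cup J_z$, and so $F(z)=0$. Hence $T\subseteq\cl_{D-L}(A)$, and $h_T(D-L)\leq|A|$.

Next, let $z\in T$ and $y\in J_z$. Then $y$ is free in $Z'$, with the same form $G_y$. It follows that $z\in P_y(Z')$ and that $P_y(Z')$ does not meet $Z\sm Z'$. Given $Z'$, a free point $y$ of $Z'$ which is not light has this last property with probability at most $(1-q)^{M/R-1}\leq2\eta$. Since $\EE|Z'|\leq\mu$, we have $T\subseteq\bigcup_{y\in Y(Z')}P_y(Z')$ outside an event of probability at most $2\mu\eta$. By Lemma \ref{light}(2) we conclude that, with probability $1-o(1/\mu)$,
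\[
|T|\leq\frac{N|A|}{Q\,h(D-L)}=\frac{\gamma|A|}{R},\qquad\text{where }\gamma=\frac{\mu}{Q\,h(D-L)}\to0.
\]

Adding the three contributions gives
\[
(1-p)\,g(p-q)\leq\frac{1-R+\gamma}{R}\,p\,g(p)+o(1/\mu),
\]
uniformly in $p$. Since $p\leq(1-\eps/2)R$ and $R\leq1/2$, eventually $g(p-q)\leq(1-\eps/4)g(p)+o(1/\mu)$. After $k$ steps we get $g((1-\eps)R)=o(1/\mu)$. The expected number of points of $Z_{(1-\eps)R}$ that are not free therefore tends to $0$, and a set all of whose points are free is $D$-independent.
\end{proof}

\section{Cayley-Bacharach theorems for almost all subsets}\label{SecCB}

To prove Theorem \ref{THMA}, we now verify (S) and (I) in the cases that Theorem \ref{count} does not reach. We keep Notation \ref{asymptotic} in the next two lemmas, and all estimates in their proofs are meant for large $n$. The argument for (I) in the first lemma follows the one given for the cube in \cite{ASW}.

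\begin{lemma}\label{small}
If $n\to\infty$ and $1\leq D\leq n^{0.3}$, then (S) and (I) hold.
\end{lemma}
\begin{proof}
Let $t=\lceil n^{0.68}\rceil$, $v=n-2t$ and $\rho=\exp(-n^{0.36})$. By \eqref{ratios}, uniformly for $1\leq a\leq3n^{0.3}$, both $h(a)$ and $\binom{v+a}{a}$ equal $(1+o(1))n^a/a!$. In particular $n\rho\,h(a)\to0$. For such $a$, Corollary \ref{cor}(2) and \eqref{ratios} give
\begin{equation}\label{tiny}
h_P(a)\leq\binom{v+a}{a}\quad\Longrightarrow\quad\frac{|P|}{N}\leq\binom{n-t}{t}\Big/\binom nt\leq(1-t/n)^t\leq\rho.
\end{equation}

With probability tending to $1$ we have $|Z_{(1-\eps)R}|\leq(1-\eps/2)\mu\leq\binom{v+D}{D}$. Given the size of this set, draw its points one at a time. By \eqref{tiny} with $a=D$, each lies in the closure of the previous ones with probability at most $\rho$. Since $\mu\rho\to0$, this proves (I).

For (S), let $M=D(\log n)^2$, $Q=n^{0.2}$ and $a=\lceil n^{0.3}\rceil$. As $\log\mu\leq D\log(n+1)$, by Proposition \ref{span} it suffices to show that $(\Gamma,D)$ is $(M,Q)$-expanding. Let $0<|P|\leq M/R$. If $|P|/N\leq\rho$, then $Qh(D+a)|P|/N\leq1\leq h_P(a)$. Otherwise $h_P(a)\geq(1+o(1))n^a/a!$ by \eqref{tiny}, while
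\[
Q\,h(D+a)\frac{|P|}{N}\leq QM\,\frac{h(D+a)}{h(D)}=(1+o(1))\frac{QM}{\binom{D+a}{D}}\cdot\frac{n^a}{a!}.
\]
Since $\binom{D+a}{D}\geq Da$ and $QM/(Da)\to0$, we are done.
\end{proof}

\begin{lemma}\label{sparse}
Assume that $n\to\infty$. Then (S) and (I) hold in each of the following cases:
\begin{itemize}
\item[(a)] $n^{0.3}<D\leq n/4$;
\item[(b)] $n/4<D<n^3$, and $h(t)\geq\exp(n^{0.6})\,\mu$ for some $t\leq n^4$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a) let $t=\lfloor n/3\rfloor$ and $\Lambda=n/20$, and note that $h(t)\geq2^{t-D}\mu$ by \eqref{ratios}. In case (b) let $\Lambda=n^{0.6}$. In both cases $D\leq t\leq n^4$, $h(t)\geq e^\Lambda\mu$ and $\log\mu\leq3n\log n$. If $v\log n=o(\Lambda)$, then $\binom{v+t}{t}\leq(t+1)^v\leq e^{\Lambda/2}$. For such $v$ and for $1\leq a\leq t$, Corollary \ref{cor}(2) gives
\begin{equation}\label{thin}
h_P(a)\leq\binom{v+a}{a}\quad\Longrightarrow\quad R|P|\leq e^{-\Lambda/2}.
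\end{equation}
Set
\[
M=n^3,\quad b=\lceil\log_2M\rceil,\quad w=\left\lceil\frac{10\log\mu}{\Lambda}\right\rceil,\quad L=2(w+1)b^2,\quad Q=\frac{n\mu}{h(D-L)}.
\]
Then $L\to\infty$ and $L=O(n(\log n)^3/\Lambda)=o(D)$. By Propositions \ref{span} and \ref{indep}, it is enough to check \eqref{separated} and the $(M,Q)$-expanding property.

We start with \eqref{separated}. As $M\leq\binom{2b}{b}$, by \eqref{thin} the closure in degree $b$ of a set of at most $M$ points has at most $e^{-\Lambda/2}/R$ points. Consider the event that, for some $1\leq r\leq M$, the set $Z_R$ contains $r$ points together with $wr$ further points of their closure in degree $b$. Its probability is at most
\[
\sum_{r\geq1}\mu^re^{-\Lambda wr/2}\leq\sum_{r\geq1}\mu^{-4r}\leq\mu^{-2}.
\]
Outside this event, $h_J(b)\geq|J|/(w+1)$ for all $J\subseteq Z_R$ with $|J|\leq M$. Let $J$ be such a set, non-empty, and let $z\in\Gamma\sm J$. Extend $\{z\}$ to a maximal $b$-independent subset of $J\cup\{z\}$. This subset has at least $\max\{2,|J|/(w+1)\}$ elements. Thus some form of degree $b$ is non-zero at $z$ and vanishes at no fewer than $|J|/(2w+2)$ points of $J$. We repeat this with the remaining points of $J$. None is left after $2(w+1)b$ rounds, because $Me^{-b}<1$. The product of the forms has degree at most $L$ and vanishes on $J$ but not at $z$. Hence $z\notin\cl_L(J)$, as required.

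For the expanding property, we choose $a\leq t$ and $v$ with $v\log n=o(\Lambda)$ such that
\begin{equation}\label{gain}
MK\leq\binom{v+a}{a},\qquad\text{where }K=\frac{n\,h(D+a)}{h(D-L)}.
\end{equation}
In case (a), take $a=7L$ and $v=\lfloor n^{0.9}\rfloor$. By \eqref{ratios} we have $MK\leq n^4(2n^{0.7})^{8L}=n^{(5.6+o(1))L}$, whereas $\binom{v+a}{a}\geq(v/a)^a=n^{(6.3-o(1))L}$. In case (b), take $a=L$ and $v=\lfloor\sqrt n\rfloor$. Then $MK\leq n^46^{2L}$, whereas $(v/a)^a\geq n^{0.09L}$. So \eqref{gain} holds in both cases. It implies $K\leq\binom{v+t}{t}\leq e^{\Lambda/2}$.

We must show that $h_P(a)\geq KR|P|$ whenever $0<R|P|\leq M$. If $h_P(a)>\binom{v+a}{a}$, this follows from \eqref{gain}. Otherwise $KR|P|\leq1\leq h_P(a)$ by \eqref{thin}.
\end{proof}

We are now in a position to prove the main result.

\begin{proof}[Proof of Theorem \ref{THMA}]
Fix $\eps$. If the theorem fails, there is a sequence of counterexamples $(\Gamma,D,m)$ with $\mu\to\infty$ and $m<N$, either all to (1) or all to (2). We pass to subsequences freely. There are two ways to reach a contradiction.

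First, suppose that (S) and (I) hold for $(\Gamma,E)$. The sizes of the sets $Z_{(1\pm\eps/2)R}$ are asymptotic to $(1\pm\eps/2)\mu$ in probability, and both properties are monotone. Hence, with probability tending to $1$, a uniform subset of at least $(1+\eps)\mu$ points has closure $\Gamma$ in degree $E$, and a uniform subset of at most $(1-\eps)\mu$ points is $E$-independent. If $D=E$, we apply the first statement to $Z$. If $D=\sigma-1-E$, we apply the second to $\Gamma\sm Z$ and use \eqref{duality}. Either way $\Pr[\cl_D(Z)=\Gamma]\to1$, which rules out both kinds of counterexample.

Second, suppose that $L$ and $\Delta$ are as in Theorem \ref{count}, and that
\begin{equation}\label{slow}
h(E-L)/h(E+L)\to1.
\end{equation}
The difference $h(D+L)-h(D)$ equals $h(E+L)-h(E)$ or $h(E)-h(E-L)$, so it is eventually at most $\eps\mu/2$. Then $\theta\leq\frac{1+\eps/2}{1+\eps}$ if $D=E$, and $\theta\leq\frac{1-\eps}{1-\eps/2}$ otherwise. In both cases $\theta\leq1-\eps/4$. By Theorem \ref{count} and Markov's inequality, this rules out counterexamples to (1) if $\Delta\to\infty$. It rules out both kinds if $\Delta/\log\mu\to\infty$.

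Recall that $\log\mu\leq n\log(E+1)$. If $E\geq n^3$, it follows that $E\to\infty$. Take $L=\lfloor\sqrt E\rfloor$ and $\Delta=L+1$. Then $nL/E\to0$, so \eqref{slow} holds by \eqref{ratios}. Also $\Delta/\log\mu\to\infty$, and we are done. We may thus assume that $E<n^3$, so that $n\to\infty$ and $\log\mu\leq3n\log n$. If $E\leq n/4$, we conclude by Lemmas \ref{small} and \ref{sparse}(a).

It remains to treat the range $n/4<E<n^3$. For counterexamples to (1), take $L=\lceil n^{1/6}\rceil$ and $\Delta=L+1$. Counterexamples to (2) in this range satisfy \eqref{balanced}, and for them we take
\[
L=\min\{n^2,\ 2^{200}\lceil n^{1/100}\rceil d_n\},\qquad\Delta=\lfloor n^2/200!\rfloor.
\]
Sets of at most $\Delta$ points are $L$-independent: this is clear if $L=n^2$, and otherwise it follows from Lemma \ref{girth} with $k=200$. Here $\Delta/\log\mu\to\infty$. With either choice, we are done if \eqref{slow} holds.

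If \eqref{slow} fails, we may assume that $h(E+L)\geq e^{2c}h(E-L)$ for a constant $0<c\leq1$. By log-concavity, $h(t_0)\geq e^\beta h(t_0-1)$ for $t_0=E-L+1$ and $\beta=c/L$. Let $W$ be as in Lemma \ref{persist}. With the first choice of $L$ we have $W\geq n\beta^2$, which has order $n^{2/3}$. With the second, there is a constant $c'>0$ such that
\[
W\geq c'n^{-1/50}\sum_{i=1}^n(d_i/d_n)^2\geq c'\eps\, n^{2/3-1/50}.
\]
In both cases $W/n^{0.6}\to\infty$. Therefore $t=E+\lceil2n^{0.6}/\beta\rceil$ is eventually at most $t_0+c_0W/\beta$, and also at most $n^4$. Lemma \ref{persist} gives $h(t)\geq\exp(n^{0.6})\mu$. By Lemma \ref{sparse}(b), properties (S) and (I) hold for $(\Gamma,E)$, and the proof is complete.
\end{proof}

We conclude by showing that part (2) of Theorem \ref{THMA} does not extend to all degrees.

\begin{example}\label{counterexample}
Let $\Gamma=\{0,1\}^r\times\Omega\subseteq\mathbb A^{r+1}\subseteq\PP^{r+1}$, where $\Omega\subseteq\kk$ has $3r+2$ elements, and let $D=2r$. Then $\sigma=4r+1$, so $h(D)=\mu=N/2$. The set $\Gamma$ lies on $2^r$ parallel lines. Suppose that one of them contains at most $r$ points of $Z$. The indicator function of that line on $\Gamma$ has degree $r$. Multiplying it by the polynomial in the last variable whose roots are those points, we see that $\cl_D(Z)\neq\Gamma$.

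A given line contains exactly $r$ points of $Z_p$ with probability
\[
\binom{3r+2}{r}p^r(1-p)^{2r+2}=\left(\tfrac{27}{4}\,p(1-p)^2+o(1)\right)^r,
\]
and the $2^r$ lines behave independently. For $1/2\leq p<2/3$ we have $\frac{27}{2}p(1-p)^2>1$, so such a line exists with probability tending to $1$ as $r\to\infty$. In particular, almost every subset of $\lfloor0.66N\rfloor$ points lies on a hypersurface of degree $D$ not containing $\Gamma$, although $h(D)=N/2$.
\end{example}

\begin{remark}
In Example \ref{counterexample} we have $E=2n-2$ and $\sum_i(d_i/d_n)^2\to1$. We do not expect the exponent $2/3$ in \eqref{balanced}, or the endpoints $n/4$ and $n^3$, to be optimal, and we have not determined exactly for which degrees the conclusion of Theorem \ref{THMA}(2) holds. In the remaining cases Theorem \ref{THMA}(1) and Theorem \ref{THMB} still apply.
\end{remark}

\end{document}
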